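\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A nearly quadratic lower bound for the flip chain\\ on non-crossing spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the flip chain on non-crossing spanning trees of $n+1$ points in convex position has relaxation time and mixing time at least $n^2/(\log n)^C$. The same holds for diagonal flips on quadrangulations of a convex polygon. Hence the order $n^{3/2}$, which Aldous conjectured for triangulations, is not the right one for these chains. The proof encodes a tree by a random chord diagram and glues a Riemann sphere from this diagram. The test function is the first Laurent coefficient of the uniformizing map. Its sensitivity to flips is controlled by writing the rotation of the whole diagram as a sum of short periodic motions, along each of which this coefficient has only nonnegative frequencies.
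\end{abstract}

\section{Introduction}

\paragraph{Flipping non-crossing trees.}
Place $n+1$ points on a circle and label them $0,\dots,n$ in cyclic order. Let $\cT_n$ be the set of spanning trees on these points whose edges, drawn as segments, do not cross. One step of the \emph{flip chain} removes a uniform edge of the current tree, and then adds an edge chosen uniformly among all those that give back an element of $\cT_n$. The chain is irreducible, and reversible with respect to the uniform measure. It is the planar counterpart of the basis exchange walk on spanning trees, but non-crossing forests do not form a matroid, so the general theory of such walks does not apply. Anand, Feng, Freifeld, Guo, Jerrum \& Wang \cite{AFF25} proved that its mixing time is $O(n^8\log n)$, and left its true order open.

\paragraph{Flipping quadrangulations.}
The set $\cT_n$ is in bijection with the set of quadrangulations of a convex polygon with $2n+2$ vertices (see Sec.~\ref{ssec:def}). These carry their own chain: erase a uniform diagonal, and draw one of the three long diagonals of the resulting hexagon, uniformly at random. We call it the \emph{quadrangulation chain}. Flips on $k$-angulations were studied by Eppstein \& Frishberg \cite{EF23}.

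The benchmark for chains of this kind is $n^{3/2}$. Aldous conjectured that this is the order of the relaxation time of flips on triangulations of an $n$-gon \cite{Ald}, and Molloy, Reed \& Steiger \cite{MRS99} proved a lower bound of this order for that chain. The exponent has a simple source: one flip moves the central face by a macroscopic amount with probability of order $n^{-3/2}$. The same heuristic applies to our two chains, and we know of no published lower bound of larger order for either of them.

\paragraph{Beyond the exponent $3/2$.}
We prove that both chains are much slower than this. The relaxation time $t_{\rm rel}$ is the inverse of the spectral gap, and $t_{\rm mix}$ is the mixing time in total variation.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all sufficiently large $n$, the inequalities
\[
t_{\rm rel}\ \ge\ \frac{n^2}{(\log n)^C}\qquad\text{and}\qquad t_{\rm mix}\ \ge\ \frac{n^2}{(\log n)^C}
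\]
hold for each of the following chains:
\begin{itemize}
\item[(i)] the flip chain on $\cT_n$;
\item[(ii)] the quadrangulation chain on the $(2n+2)$-gon.
\end{itemize}
\end{thm}

We have not tried to optimize $C$. We do not prove a matching upper bound: the theorem excludes every exponent below $2$, but does not determine the mixing time.

Here is the mechanism. We need a function of the tree which has variance of order one, and which a flip changes by about $1/n$ in mean square. Obvious candidates, such as the position of the central face or the rescaled distance between two vertices, are too sensitive to flips of long edges. We use a function for which the length of an edge plays no role. The contour of a tree gives a system of $n$ disjoint chords in a circle. These chords prescribe a way of slitting and regluing a cylinder, which produces a Riemann sphere. We let $s$ be the first Laurent coefficient of its uniformizing map.

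Rotating the whole diagram by one unit of length multiplies $s$ by $\ee^{4\pi\ii/n}$. Infinitesimally, this rotation is the sum of $n$ motions, each of which turns a single chord inside a small region. Each motion preserves the law of the diagram and has a short period. Along it, $s$ is the boundary value of a holomorphic function on a disc. Consequently, the frequency $4\pi/n$ splits into $n$ \emph{nonnegative} contributions. Each of them bounds the squared effect on $s$ of deleting one chord, and this gives the scale $1/n$.

The surfaces that we use are classical. They are the flat surfaces of differentials $\sum_v w_v\,\dd z/(z-z_v)$. For equal weights, their description by cacti and the use of critical values as coordinates belong to the theory of the Lyashko--Looijenga map \cite{Loo74,LZ04}. Drawing a plane tree by conformal welding is also a known idea, see Bishop \cite{Bis14} and, for random trees, Lin \& Rohde \cite{LR}. We prove the properties of these surfaces that we need.

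\paragraph{Perspectives.}
We expect $2$ to be the correct exponent for both chains. Our main estimate, Proposition~\ref{prop:delete}, is proved conditionally on the weights of the regions of the diagram. It may therefore be useful for other simply generated families of plane trees, such as those coding $k$-angulations with $k\ge5$.

\paragraph{Overview of the paper.}
In Section~\ref{sec:diagram} we associate a random chord diagram with a uniform non-crossing tree. In Section~\ref{sec:s} we construct $s$, and bound its variation when a chord is deleted or one side of a chord is twisted. In Section~\ref{sec:chain} we express flips in terms of these two operations and prove Theorem~\ref{thm:main}.

\section{The chord diagram of a non-crossing tree}\label{sec:diagram}

Throughout, $n$ is large, $c$ and $C$ are positive absolute constants whose values may change, and
\[
L=(\log n)^3 .
\]
We write $A\lesssim B$ if $A\le L^CB$. An event is \emph{negligible} if its probability is $O(n^{-10})$.

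\subsection{Definitions}\label{ssec:def}

\paragraph{Corners and faces.}
A tree $T\in\cT_m$ is a plane tree in which each vertex has a distinguished corner, the one that faces the outside of the disc. We call it the \emph{outer corner}. The contour of $T$ visits the outer corners in the order of the labels. Conversely, a plane tree with a distinguished corner at each vertex, together with a choice of the vertex $0$, determines a unique element of $\cT_m$. The tree cuts the disc into $m+1$ \emph{faces}, each bounded by one arc of the circle and one path of $T$.

\paragraph{Slides.}
Let $vb$ and $va$ be two edges which bound a corner at $v$ other than the outer one. Replacing $vb$ by $ab$ gives another element of $\cT_m$. We call this the \emph{slide of $vb$ over $va$}. Every tree admits $2(m-1)$ slides, and at most four of them are over any given edge. The inverse of a slide is a slide over the same edge.

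Add a new vertex on the arc of each face, join it to all the vertices of that face, and erase $T$. This is the standard bijection from $\cT_m$ onto the quadrangulations of a $(2m+2)$-gon: each edge of $T$ is a diagonal of one quadrilateral. Under this bijection, slides are exactly diagonal flips. Rotating the polygon by one step exchanges old and new vertices. Hence, in a uniform tree, the number of edges of a given face has the same law as the degree of a given vertex.

\paragraph{Diagrams.}
Let $\bT=\R/n\Z$, viewed as the boundary of a disc. A \emph{diagram} $\omega$ is a finite set of pairwise disjoint chords of this disc. If it has $m$ chords, it cuts the disc into $m+1$ \emph{regions}. Concatenating the arcs of $\bT$ that bound a region $R$ gives a circle $\bT_R$. Its length $w_R$ is called the \emph{weight} of $R$. The weights sum to $n$.

\subsection{Counting estimates}

For an edge $e$ of $T\in\cT_m$, let $a_e$ be the number of vertices of the smaller component of $T\setminus e$. Set
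\[
D(T)=\sum_{e\in T}\frac{a_e(m+1-a_e)}{(m+1)^2}.
\]

\begin{lem}\label{lem:count}
Let $T$ be uniform in $\cT_m$, with $m$ large.
\begin{itemize}
\item[(i)] A given vertex has degree $d$ with probability at most $3d\,3^{-d}$. The same bound holds for the number of edges of a given face.
\item[(ii)] The expected number of edges with $a_e\ge(m+1)/3$ is at least $c\sqrt m$.
\item[(iii)] We have $\E[D(T)^2]\le Cm$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t_m=|\cT_m|$ and $B(x)=\sum_m t_mx^m$. The series $B$ counts sequences of consecutive branches at a vertex. A branch consists of an edge and of two such sequences at its far end, one on each side of the outer corner. Thus $B=1/(1-xB^2)$, that is, $B=1+xB^3$. By Lagrange inversion,
\[
[x^j]B^r=\frac{r}{3j+r}\binom{3j+r}{j}.
\]
For fixed $r\geq1$, this is of order $(27/4)^j(j+1)^{-3/2}$.

The probability in (i) equals
\[
\frac{[x^{m-d}]B^{2d}}{t_m}=\frac{2d(2m+1)}{3m-d}\binom{3m-d}{2m}\Big/\binom{3m}{2m}\le 3d\,3^{-d}.
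\]
The number of trees with a distinguished oriented edge whose tail side has $a$ vertices is $(m+1)\,[x^{a-1}]B^2\,[x^{m-a}]B^2$. When $a/(m+1)\in[1/3,2/3]$, this is at least $c\,t_m/\sqrt m$. Summing over $a$ gives (ii).

For (iii), let $\Delta$ be the distance between two independent uniform vertices. Then $D(T)=\frac12\E[\Delta\mid T]$. A path of length $k\ge1$ carries two sequences of branches at each end and three at each inner vertex, and the outer corner of an inner vertex may lie on either side of the path. Therefore
\[
\mathbb P(\Delta=k)=\frac{2^{k-1}[x^{m-k}]B^{3k+1}}{(m+1)t_m}
=\frac{3k+1}{2(m+1)}\prod_{j=0}^{k-1}\frac{2(m-j)}{2m+j+2}\le\frac{2k}{m}\,\ee^{-k(k-1)/(2m)}.
\]
Hence $\E[\Delta^2]\le Cm$, and Jensen's inequality gives (iii).
\end{proof}

\subsection{Construction of the random diagram}\label{ssec:random}

Fix $1\le m\le n$. The contour of $T\in\cT_m$ passes twice along each edge and once through each outer corner. Represent these $3m+1$ events by points of $\bT$, in the same cyclic order. Join by a chord the two points that come from a same edge, and call the $m+1$ other points \emph{marks}. We get a diagram with exactly one mark in each region. Every such marked diagram, with one mark designated as $0$, comes from a unique tree: join the marks of adjacent regions by segments. We use the same letter for an edge and for its chord.

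Under $\E_m$, the tree $T$ is uniform in $\cT_m$ and the mark $0$ is uniform on $\bT$. The vector of the $3m+1$ spacings between consecutive points is uniform among positive vectors with sum $n$. These three objects are independent. We denote by $\omega$ the resulting diagram, without its marks.

The marked diagram has constant density. Integrating out the marks, we see that $\omega$ has density
\begin{equation}\label{eq:density}
\frac1{Z_m}\prod_Rw_R,\qquad\text{where}\quad Z_m=\frac{t_m\,n^{3m+1}}{(m+1)\,(3m)!},
\end{equation}
with respect to Lebesgue measure on unordered sets of $m$ chords.

Call a diagram \emph{good} if all its weights are at most $L$ and every arc of length $1$ contains at most $L$ endpoints of chords. Take $m\in\{n-1,n\}$. A given spacing exceeds $u$ with probability at most $\ee^{-u}$, and the weight of the region of a vertex $v$ is a sum of $\deg(v)+1$ spacings. By Lemma~\ref{lem:count}~(i) and Chernoff's bound, the event that $\omega$ is not good is negligible.

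The following lemma compares diagrams with different numbers of chords.

\begin{lem}\label{lem:insert}
Let $2\le m\le n$, and let $G\ge0$ be measurable. Then
\[
\E_m\sum_{e\in\omega}G(\omega\setminus e,e)\ \le\ 54\;\E_{m-1}\sum_Rw_R\int_{e\subset R}G(\omega,e)\,\dd e,
\]
where the integral is over unordered pairs of points of $\bT_R$.
\end{lem}

\begin{proof}
Inserting a chord in $R$ replaces the factor $w_R$ in \eqref{eq:density} by $w'w''$, where $w'+w''=w_R$. This multiplies the product by at most $w_R$. Moreover $Z_{m-1}/Z_m\le2(3m)^3/n^3\le54$.
\end{proof}

\section{Defining a conformal observable from a diagram}\label{sec:s}

\subsection{The surface and its first coefficient}\label{ssec:surface}

Let $\omega$ be a diagram with $m$ chords, and give each chord $e$ a \emph{height} $h_e\le0$. Start from the cylinder $\R\times\bT$, with complex coordinate $\zeta=h+\ii x$. For each chord $e=\{x,x'\}$, slit the cylinder along $(-\infty,h_e]\times\{x\}$ and $(-\infty,h_e]\times\{x'\}$. Then glue each bank of the first slit to the opposite bank of the second one, by translation. The two tips become a single point, of angle $4\pi$.

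The resulting surface has one end where $h\to+\infty$. For each region $R$ it has one end where $h\to-\infty$, a half-cylinder over $\bT_R$. Adding a point at each end gives a compact connected Riemann surface. On it, $\dd\zeta$ has $m$ simple zeros and $m+2$ simple poles, so the surface is a sphere. Set $\xi=\ee^{2\pi\zeta/n}$ on $\{h>0\}$. There is a unique conformal isomorphism $z$ from the surface onto the Riemann sphere such that
\[
z=\xi+\frac{s}{\xi}+O(\xi^{-2})\qquad\text{as }\xi\to\infty .
\]
This defines the complex number $s$. \emph{We write $s(\omega)$ for its value when all heights are $0$.}

The map $\xi\mapsto z$ is univalent on $\{|\xi|>1\}$ and has no constant term. For such a map, the coefficient of $1/\xi$ has modulus at most $1$, and all omitted values have modulus at most $2$ \cite[Ch.~1]{Pom75}. Thus
\begin{equation}\label{eq:area}
|s|\le1,\qquad\text{and}\qquad |z|\le2\ \text{ on }\{h\le0\}.
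\end{equation}
Let $\omega+t$ be the diagram obtained by adding $t$ to all endpoints. It follows from the definition that
\begin{equation}\label{eq:rigid}
s(\omega+t)=\ee^{4\pi\ii t/n}s(\omega).
\end{equation}

Let $z_R$ be the image of the end associated with $R$, and let $c_e$ be the image of the tip of the slits of $e$. Comparing residues shows that $\dd\zeta=f'(z)\,\dd z$, where $f$ is the multivalued function
\begin{equation}\label{eq:f}
f(z)=\frac1{2\pi}\sum_Rw_R\log(z-z_R).
\end{equation}
Near infinity we therefore have $\xi=z\prod_R(1-z_R/z)^{w_R/n}$. Expanding this product gives
\begin{equation}\label{eq:moments}
\sum_Rw_Rz_R=0,\qquad s=\frac1{2n}\sum_Rw_Rz_R^2 .
\end{equation}
The points $c_e$ are the $m$ zeros of $f'$. Let $x_e$ be one endpoint of $e$. Following the line $x=x_e$ from $h=+\infty$ down to the tip, we get
\begin{equation}\label{eq:critical}
f(c_e)=h_e+\ii x_e\pmod{\textstyle\ii\sum_Rw_R\Z}.
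\end{equation}

\paragraph{Continuity.}
We shall use the following normal family argument. Suppose that the positions and heights of the slits converge, and that the limiting gluing is again a sphere. By \eqref{eq:area}, the functions $z$ form a normal family in every flat chart of the limiting surface. Any subsequential limit is holomorphic away from finitely many points. It is bounded near each of them, except for the top end, where it has the form $\xi+O(1/\xi)$. The other singularities are thus removable, and the limit is the function $z$ of the limiting surface. In particular $s$ converges. Likewise, the points $z_R$ and $c_e$ depend continuously on the diagram and on the heights.

\paragraph{Fixing the weights.}
Number the regions from $0$ to $m$ and the chords from $1$ to $m$, uniformly at random. Choose one endpoint $x_j$ of each chord $j$, in a locally continuous way. The other endpoint is $x_j$ plus the total weight of one side of the chord. Hence $(w_1,\dots,w_m,x_1,\dots,x_m)$ are local coordinates on numbered diagrams, with Jacobian $\pm1$. Let $\Omega_w$ be the set of numbered diagrams with weight vector $w$. By \eqref{eq:density}, conditionally on $w$, the law of the diagram is proportional to the measure $\dd x_1\cdots\dd x_m$ on $\Omega_w$. The vector field $\partial_j=\partial/\partial x_j$ on $\Omega_w$ moves both endpoints of chord $j$ at unit speed and fixes the other chords.

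\begin{lem}\label{lem:analytic}
Fix the weights $w$.
\begin{itemize}
\item[(i)] Locally, $s$ is a holomorphic function of the variables $h_j+\ii x_j$, $1\le j\le m$, which extends holomorphically across $h_j=0$.
\item[(ii)] When all heights are $0$, each derivative $\partial_js$ is integrable on $\Omega_w$.
\end{itemize}
\end{lem}

\begin{proof}
Consider configurations $(z_0,\dots,z_m)$ of distinct points such that $\sum_v w_vz_v=0$, and define $f$ by \eqref{eq:f}. Near a configuration where the zeros $c_1,\dots,c_m$ of $f'$ are simple, we claim that $f(c_1),\dots,f(c_m)$ are holomorphic coordinates. Since $f'(c_j)=0$, an infinitesimal variation $(\delta z_v)$ changes $f(c_j)$ by $(\delta f)(c_j)$, where
\[
\delta f(z)=-\frac1{2\pi}\sum_v\frac{w_v\,\delta z_v}{z-z_v}=O(z^{-2}).
\]
If all these changes vanish, then $\delta f/f'$ is entire and tends to $0$ at infinity. So $\delta f=0$, and the variation is trivial. The claim follows. Together with \eqref{eq:moments}, \eqref{eq:critical} and continuity, it gives (i).

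For (ii), let $U$ be the open set of all $((z_v),(c_j))\in\C^{m+1}\times\C^m$ such that the $z_v$ are distinct and differ from all the $c_j$. Let $Y\subset U$ be defined by the conditions
\[
\sum_vw_vz_v=0,\qquad |z_v|<3,\qquad f'(c_j)=0,\qquad \Re f(c_j)=0,\qquad c_i\ne c_j\ \text{ for }i\ne j.
\]
This set is semianalytic. By the claim, it is a real manifold of dimension $m$, with local coordinates $\Im f(c_j)$.

We check that $Y$ is relatively compact in $U$. It is bounded, since the $c_j$ lie in the convex hull of the $z_v$. If $c_j-z_v\to0$ along a sequence, then $\Re f(c_j)\to-\infty$, which is excluded. If two of the $z_v$ have the same limit, then this limit is a root of the limit of the polynomial $\sum_vw_v\prod_{u\ne v}(z-z_u)$. So some $c_j$ approaches it, which is again excluded.

A relatively compact semianalytic set of dimension $m$ has finite $m$-dimensional Hausdorff measure (see \cite{Loj65} and \cite[\S3.4]{Fed69}). The form $\dd s\wedge\bigwedge_{i\ne j}\dd\Im f(c_i)$, with $s$ given by \eqref{eq:moments}, is single-valued and smooth on $U$. It is therefore absolutely integrable on $Y$.

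Finally, our construction maps $\Omega_w$ into $Y$, and it preserves local coordinates by \eqref{eq:critical}. This map is injective, because the endpoints of chord $j$ can be read from the asymptotic directions of the two gradient lines of $\Re f$ rising from $c_j$. The form above pulls back to $\pm\partial_js\,\dd x_1\cdots\dd x_m$, which proves (ii).
\end{proof}

\subsection{Rotating chords inside a region}

Let $K\subset\omega$ be a set of chords which all lie in a single region $R$ of $\omega\setminus K$. We can view $K$ as a diagram on the circle $\bT_R$. Rotate it by $\alpha$ along this circle, keep the other chords fixed, and call the result $\omega^K_\alpha$. This is a diagram for all but finitely many $\alpha$ modulo $w_R$. The operation preserves Lebesgue measure on the endpoints of $K$, as well as the weight of every region. It thus preserves the density \eqref{eq:density}.

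\begin{lem}\label{lem:disc}
There is a function $g$, continuous on the closed unit disc and holomorphic in its interior, such that
\[
s(\omega^K_\alpha)=g\big(\ee^{2\pi\ii\alpha/w_R}\big)\qquad\text{and}\qquad g(0)=s(\omega\setminus K).
\]
\end{lem}

\begin{proof}
Start from the surface of $\omega\setminus K$ with all heights $0$. It contains the half-cylinder $(-\infty,0]\times\bT_R$. For $u\le0$ and $\alpha\in\R$, cut and reglue in this half-cylinder the slits of $K$, rotated by $\alpha$ and with their tips at height $u$. The result is a sphere for every $(u,\alpha)$. For the exceptional values of $\alpha$, the only change is that some zeros of $\dd\zeta$ merge when $u=0$. Denote the coefficient of this sphere by $g(q)$, where $q=\ee^{2\pi(u+\ii\alpha)/w_R}$.

By the continuity argument of Sec.~\ref{ssec:surface}, $g$ is continuous on $\{0<|q|\le1\}$. As $q\to0$, the slits of $K$ leave every compact subset of the half-cylinder. The same argument then shows that $g(q)\to s(\omega\setminus K)$.

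Away from the exceptional values of $\alpha$, changing $u+\ii\alpha$ adds the same quantity to $h_e+\ii x_e$ for every $e\in K$, and preserves the weights. By Lemma~\ref{lem:analytic}~(i), $g$ is holomorphic in the open disc outside finitely many radii. Since it is continuous, Morera's theorem shows that it is holomorphic in the whole open disc.
\end{proof}

In particular, $\alpha\mapsto s(\omega_\alpha^K)$ has only nonnegative frequencies, and its mean is $s(\omega\setminus K)$.

\subsection{Deleting a chord}

For $e\in\omega$, let $w(e)$ be the sum of the weights of the two regions adjacent to $e$, and set
\[
\nabla_es(\omega)=s(\omega)-s(\omega\setminus e).
\]
The next result is our main estimate.

\begin{prop}\label{prop:delete}
For every $1\le m\le n$,
\[
\E_m\sum_{e\in\omega}\frac{|\nabla_es(\omega)|^2}{w(e)}\le\frac2n .
\]
\end{prop}

\begin{proof}
Condition on the weights, and write $\E_w$ for expectation on $\Omega_w$. Fix a chord $j$. The flow $\alpha\mapsto\omega_\alpha^{\{j\}}$ preserves the measure on $\Omega_w$. The quantity $w(j)$ is constant on each orbit and is a period of that orbit. Outside finitely many times per period, the velocity of the flow is $\partial_j$.

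By Lemma~\ref{lem:disc}, the function $\sigma(\alpha)=s(\omega^{\{j\}}_\alpha)$ is continuous and has Fourier series
\[
\sum_{k\ge0}b_k\,\ee^{2\pi\ii k\alpha/w(j)},\qquad\text{with}\quad b_0=s(\omega\setminus j).
\]
By Lemma~\ref{lem:analytic} and Fubini's theorem, for almost every $\omega$ it is smooth outside finitely many points per period, with integrable derivative. It is then absolutely continuous. Its Fej\'er means converge uniformly, so we may integrate their conjugates against $\sigma'$ and pass to the limit. This gives
\[
\frac1{w(j)}\int_0^{w(j)}\Im\big(\overline\sigma\,\sigma'\big)\,\dd\alpha=\sum_{k\ge0}\frac{2\pi k}{w(j)}|b_k|^2
\ \ge\ \frac{2\pi}{w(j)}\cdot\frac1{w(j)}\int_0^{w(j)}|\sigma-b_0|^2\,\dd\alpha .
\]
Taking expectations and using invariance under the flow, we obtain
\[
\E_w\big[\Im(\overline s\,\partial_js)\big]\ \ge\ 2\pi\,\E_w\frac{|\nabla_js|^2}{w(j)} .
\]
Now \eqref{eq:rigid} implies that $\sum_j\partial_js=(4\pi\ii/n)s$. The left-hand sides thus add up to $(4\pi/n)\E_w|s|^2$, which is at most $4\pi/n$ by \eqref{eq:area}.
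\end{proof}

We also need to delete a chord together with its very close neighbours. Set
\[
\tau=L^{-5}.
\]
For $t\in[0,\tau]$ and $e\in\omega$, let $K^-_t(e)$ consist of $e$ and of all chords with an endpoint in one of the two arcs of length $t$ that end at the endpoints of $e$. Define $K^+_t(e)$ in the same way, using the two arcs of length $t$ that start there.

\begin{lem}\label{lem:multi}
For $m\in\{n-1,n\}$, uniformly in $t\in[0,\tau]$,
\[
\E_m\sum_{e\in\omega}\big|s(\omega)-s(\omega\setminus K^\pm_t(e))\big|^2\lesssim\frac1n .
\]
\end{lem}

\begin{proof}
Since $|s|\le1$, we may restrict to good diagrams. List the chords of $K^\pm_t(e)$ as $e_0,\dots,e_k$, with $e_k=e$, and set $\omega_i=\omega\setminus\{e_0,\dots,e_{i-1}\}$. We have $k\le2L$. Hence each $\omega_i$ belongs to the set $\mathcal G$ of diagrams that have all weights at most $4L^2$ and at most $L$ endpoints in every arc of length $1$. By the Cauchy--Schwarz inequality, the quantity to be bounded is at most $(2L+1)\sum_{0\le i\le2L}A_i$, where
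\[
A_i=\E_m\sum_{e\in\omega}\mathbf 1_{\{\omega\text{ good},\ i\le k\}}\,|\nabla_{e_i}s(\omega_i)|^2 .
\]
Apply Lemma~\ref{lem:insert} successively to $e_0,\dots,e_{i-1}$. Each of these chords has one endpoint in a set of length at most $2\tau$ determined by $e$, and it is inserted in a region of weight at most $4L^2$. So each application costs a factor at most $54\cdot4L^2\cdot2\tau\cdot4L^2\le1$. Given $\omega_i$ and $e_i$, there are at most $2L+1$ possibilities for $e$. Therefore
\[
A_i\le(2L+1)\,\E_{m-i}\Big[\mathbf 1_{\{\omega\in\mathcal G\}}\sum_{e'\in\omega}|\nabla_{e'}s(\omega)|^2\Big]\le(2L+1)\cdot8L^2\cdot\frac2n,
\]
where the last inequality is Proposition~\ref{prop:delete}.
\end{proof}

\subsection{Twisting one side of a chord}\label{ssec:twist}

Let $e\in\omega$, and order its two sides. The chords of $\omega$ lying on one side of $e$ form a set $K$ as in Lemma~\ref{lem:disc}. The corresponding circle is the arc of $\bT$ on that side, with its two ends identified. We denote by $\omega^e_{\alpha,\beta}$ the diagram obtained by rotating the first side by $\alpha$ and the second side by $\beta$.

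Below, $\sum^*_e$ denotes a sum over all chords and over both orderings of their sides. For fixed $\alpha$ and $\beta$, the map $(\omega,e)\mapsto(\omega^e_{\alpha,\beta},e)$ preserves the measure $\E_m\sum^*_e$. Although a twist may move a positive fraction of all the chords, it affects $s$ about as little as a deletion does.

\begin{prop}\label{prop:twist}
For $m\in\{n-1,n\}$, uniformly in $|\alpha|\le L$,
\[
\E_m{\sum_e}^*\big|s(\omega^e_{\alpha,0})-s(\omega)\big|^2\lesssim\frac1n .
\]
\end{prop}

\begin{proof}
\emph{Step 1: twisting both sides.} Let $t\in[0,\tau]$ and $\omega'=\omega^e_{t,t}$. The chords of $\omega$ outside $K^-=K_t^-(e)$ are simply translated by $t$. The chords of $K^-$ are sent to the set $K^+=K_t^+(e)$ of the diagram $\omega'$. Thus $\omega'\setminus K^+=(\omega\setminus K^-)+t$. By \eqref{eq:rigid},
\[
|s(\omega')-s(\omega)|\le|s(\omega)-s(\omega\setminus K^-)|+\frac{4\pi t}{n}+|s(\omega')-s(\omega'\setminus K^+)| .
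\]
Lemma~\ref{lem:multi} and the invariance of the measure give, uniformly in $t\in[0,\tau]$,
\begin{equation}\label{eq:both}
\E_m{\sum_e}^*\big|s(\omega^e_{t,t})-s(\omega)\big|^2\lesssim\frac1n .
\end{equation}

\emph{Step 2: separating the two sides.} The function $(\alpha,\beta)\mapsto s(\omega^e_{\alpha,\beta})$ is bounded and doubly periodic. Write its Fourier series as $\sum_{\lambda,\mu} b_{\lambda,\mu}\,\ee^{\ii(\lambda\alpha+\mu\beta)}$. Lemma~\ref{lem:disc}, applied in each variable, shows that only frequencies $\lambda\ge0$ and $\mu\ge0$ occur. By invariance and Parseval's identity,
\begin{equation}\label{eq:parseval}
\E_m{\sum_e}^*\big|s(\omega^e_{\alpha,\beta})-s(\omega)\big|^2=\E_m{\sum_e}^*\sum_{\lambda,\mu}|b_{\lambda,\mu}|^2\,\big|\ee^{\ii(\lambda\alpha+\mu\beta)}-1\big|^2 .
\end{equation}
For $\lambda,\mu\ge0$ and $|\alpha|\le L$, we have
\[
|\ee^{\ii\lambda\alpha}-1|^2\le\frac{L^2}{\tau^2}\min\big(1,(\lambda+\mu)\tau\big)^2\le\frac{CL^2}{\tau^2}\cdot\frac1\tau\int_0^\tau|\ee^{\ii(\lambda+\mu)t}-1|^2\,\dd t .
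\]
Insert this bound in \eqref{eq:parseval} with $\beta=0$. Then use \eqref{eq:parseval} with $\alpha=\beta=t$, and conclude by \eqref{eq:both}.
\end{proof}

\section{Returning to the flip chains}\label{sec:chain}

From now on $m=n$, $\E=\E_n$ and $N=n+1$. We first fix the orientation of the diagram in a way that treats all vertices alike. Lift the marks to real numbers $y_0<y_1<\dots<y_n<y_0+n$, and set
\[
\theta=\frac1N\sum_{v=0}^n\Big(y_v-\frac{vn}{N}\Big).
\]
This is well defined modulo $n$, and the diagram $\omega-\theta$ depends only on $T$ and on the spacings. Our test function is
\[
F(T)=\E\big[s(\omega-\theta)\,\big|\,T\big].
\]
We have $|F|\le1$. Shifting the labels cyclically by one step changes $\theta$ by $\pm n/N$. By \eqref{eq:rigid}, it multiplies $F$ by $\ee^{\mp4\pi\ii/N}\ne1$. The uniform measure is invariant under this shift, so $\E[F(T)]=0$.

\subsection{The function $F$ varies slowly}

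Set
\[
\cE=\E\sum_{T'}|F(T')-F(T)|^2,
\]
where the sum is over the $2(n-1)$ trees obtained from $T$ by one slide.

\begin{prop}\label{prop:energy}
We have $\cE\lesssim1/n$.
\end{prop}

\begin{proof}
Consider the slide of $e=vb$ over $e'=va$, and let $T'$ be its result. In the marked diagram, an endpoint of $e$ is adjacent to an endpoint of $e'$, with no mark between them. By reflection symmetry, it is enough to treat the case where $e=\{p,q\}$ and $e'=\{q+g,r\}$. Here $p,q,q+g,r$ are in cyclic order, and the arc $(q,q+g)$ contains neither marks nor endpoints.

\emph{Step 1: coupling the two diagrams.} Keep $e$ and all points of the arc $(p,q)$ fixed. Move the endpoint $q+g$ to $p-g$. Translate by $-g$ all the other endpoints and marks of the arc $(q,p)$. Call the resulting diagram $\omega'$, and let $\theta'$ be the new value of $\theta$.

The chord $e'$ has become $\{r-g,p-g\}$. The region of $a$ is now adjacent to those of $b$ and $v$, and all other adjacencies are unchanged. So the new marked diagram codes $T'$. Its spacings are a permutation of the old ones, and this permutation is determined by $T$ and the slide. Hence
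\[
F(T')-F(T)=\E\big[s(\omega'-\theta')-s(\omega-\theta)\,\big|\,T\big].
\]
Each mark has moved by at most $g$, so $|\theta'-\theta|\le g$. Set $\eta=\omega\setminus e'$, and take $(q,p)$ as the first side of $e$. Then $\omega'\setminus e'=\eta^e_{-g,0}$. Using \eqref{eq:rigid}, we get
\[
|s(\omega'-\theta')-s(\omega-\theta)|\le\frac{4\pi g}{n}+|\nabla_{e'}s(\omega)|+|\nabla_{e'}s(\omega')|+\big|s(\eta^e_{-g,0})-s(\eta)\big| .
\]
By Jensen's inequality, it suffices to bound, for each of these four terms, the expected sum of its squares over all slides. All four terms are bounded, so negligible events may be discarded.

\emph{Step 2: the first three terms.} There are at most $2n$ slides, and $\E[g^2\mid T]\le C$. So the first term contributes at most $C/n$.

At most four slides are over any given chord $e'$, and $w(e')\le2L$ in a good diagram. By Proposition~\ref{prop:delete}, the second term contributes $\lesssim1/n$.

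For the third term, note that $|\nabla_{e'}s|$ is unchanged by rigid rotations. Up to such a rotation, $\omega'$ has the law of the diagram of $T'$. Since the inverse of the slide is a slide of $T'$ over $e'$, the third term satisfies the same bound as the second.

\emph{Step 3: the last term.} If $\omega$ is good, then $g\le L$, and the region of $\eta$ containing $e'$ has weight at most $2L$. Given $\eta$, the chord $e$ and its endpoint $q$, the chord $e'$ is parametrized by $g$ and $r$. By Lemma~\ref{lem:insert}, the contribution of good diagrams is at most
\[
54\,(2L)^2\int_0^L\E_{n-1}{\sum_e}^*\big|s(\omega^e_{-g,0})-s(\omega)\big|^2\,\dd g .
\]
This is $\lesssim1/n$ by Proposition~\ref{prop:twist}.
\end{proof}

\subsection{The function $F$ has variance of order one}

We show that $F$ is correlated with the directions of the long chords. For a chord $e=\{x,x+\rho n\}$, with $0<\rho<1$, set $\gamma=2\pi x/n+\pi\rho$ and
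\[
\psi(e)=-\big(\ee^{2\pi\ii x/n}-\ee^{2\pi\ii(x/n+\rho)}\big)^2=4\sin^2(\pi\rho)\,\ee^{2\ii\gamma}.
\]
For a diagram $\omega$, set $\Psi(\omega)=\sum_{e\in\omega}\psi(e)$.

\begin{lem}\label{lem:correlation}
The number $\E\big[s(\omega)\overline{\Psi(\omega)}\big]$ is real and at least $c\sqrt n$.
\end{lem}

\begin{proof}
Applying Lemma~\ref{lem:disc} twice, we see that the mean of $s(\omega^e_{\alpha,\beta})$ over $\alpha$ and $\beta$ is $s(\{e\})$, the coefficient of the diagram whose only chord is $e$. Twists preserve both $e$ and the measure. Therefore
\[
\E\big[s(\omega)\overline{\Psi(\omega)}\big]=\E\sum_{e\in\omega}s(\{e\})\,\overline{\psi(e)} .
\]

Let us compute $s(\{e\})$. By \eqref{eq:moments}, the poles of $f'$ with weights $\rho n$ and $(1-\rho)n$ are located at $(1-\rho)\delta$ and $-\rho\delta$, for some $\delta\in\C$, and $s(\{e\})=\rho(1-\rho)\delta^2/2$. The zero of $f'$ is $(1-2\rho)\delta$. Since $\Re f$ vanishes there, we have $|\delta|\rho^\rho(1-\rho)^{1-\rho}=1$, so $|\delta|\ge1$.

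The gradient lines of $\Re f$ issued from the first pole reach infinity in an interval of directions centred at $\gamma$. By symmetry with respect to the line $\R\delta$, this interval is also centred at $\arg\delta$. Hence $\arg\delta=\gamma$, and
\[
s(\{e\})\,\overline{\psi(e)}=2\rho(1-\rho)\sin^2(\pi\rho)\,|\delta|^2 .
\]
This is nonnegative, and it is at least $c$ when $\rho\in[1/4,3/4]$.

A side of $e$ with $a$ vertices consists of $3a-1$ spacings. So if $a_e\ge N/3$, then $\rho\in[1/4,3/4]$ with conditional probability at least $1/2$ given $T$. We conclude by Lemma~\ref{lem:count}~(ii).
\end{proof}

\begin{prop}\label{prop:variance}
We have $\E|F(T)|^2\ge c$.
\end{prop}

\begin{proof}
Let $\omega_T$ be the diagram of $T$ with equal spacings, rotated so that $\theta=0$. In $\omega_T$, the smaller side of the chord $e$ has relative length $\rho_e=(3a_e-1)/(3n+1)$. We have $\sum_e\rho_e\le CD(T)$. Hence $|\Psi(\omega_T)|\le CD(T)$, and Lemma~\ref{lem:count}~(iii) gives
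\begin{equation}\label{eq:psi}
\E|\Psi(\omega_T)|^2\le Cn .
\end{equation}

Set $\varepsilon=L/\sqrt n$. Seen from the mark $0$, the other $3n$ points are uniform order statistics. By Hoeffding's inequality, outside a negligible event, each endpoint in $\omega-\theta$ is within $\varepsilon n$ of the corresponding endpoint in $\omega_T$. The two values of $\psi(e)$ then differ by at most $C\varepsilon(\rho_e+\varepsilon)$. Consequently
\[
\E\big|\Psi(\omega-\theta)-\Psi(\omega_T)\big|\le C\varepsilon\,\E[D(T)]+Cn\varepsilon^2+o(1)\le CL^2 .
\]
The product $s\overline\Psi$ is invariant under rigid rotations, and $|s|\le1$. So Lemma~\ref{lem:correlation} yields
\[
\Big|\E\big[F(T)\overline{\Psi(\omega_T)}\big]\Big|=\Big|\E\big[s(\omega-\theta)\overline{\Psi(\omega_T)}\big]\Big|\ge c\sqrt n-CL^2 .
\]
The result follows from \eqref{eq:psi} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

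Let $(T_0,T_1)$ be one step of a stationary reversible chain. Its spectral gap is at most
\begin{equation}\label{eq:rayleigh}
\frac{\frac12\,\E|F(T_1)-F(T_0)|^2}{\operatorname{Var}F(T_0)},
\end{equation}
and $t_{\rm mix}\ge(t_{\rm rel}-1)\log2$, see \cite[Ch.~12--13]{LP17}. The first bound applies to complex functions, by splitting them into real and imaginary parts. Since $F$ is centred, Proposition~\ref{prop:variance} shows that the denominator is at least $c$. It remains to prove that the numerator is $\lesssim n^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The quadrangulation chain performs each slide with probability $1/(3(n-1))$. The numerator of \eqref{eq:rayleigh} is thus $\cE/(6(n-1))$, which is $\lesssim n^{-2}$ by Proposition~\ref{prop:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $H$ be a forest obtained by removing one edge from a tree of $\cT_n$. Exactly one face of $H$ touches both components. It is convex, and it is bounded by two arcs and two paths, one in each component. Let $a$ and $b$ be the numbers of vertices of these paths.

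The set $\cT(H)$ of trees that contain $H$ is obtained by joining any vertex of the first path to any vertex of the second. Moving one end of the new edge by one step along its path is a slide. So $\cT(H)$ is an $a\times b$ grid whose edges are slides. Let $F_H$ be the mean of $F$ on $\cT(H)$. The numerator of \eqref{eq:rayleigh} equals
\[
\frac1{n\,|\cT_n|}\sum_H\sum_{T\in\cT(H)}|F(T)-F_H|^2 .
\]

Suppose that $a+b>2L$. Then every $T\in\cT(H)$ has a face with more than $L$ edges. By Lemma~\ref{lem:count}~(i), such trees form a negligible set, so these forests contribute $O(n^{-10})$.

Suppose now that $a+b\le2L$. The Poincar\'e inequality on the grid gives
\[
\sum_{T\in\cT(H)}|F(T)-F_H|^2\le CL^2\sum_{\{T,T'\}}|F(T)-F(T')|^2,
\]
where the last sum is over the edges of the grid. A slide $\{T,T'\}$ belongs to only one grid, that of $H=T\cap T'$. These forests therefore contribute at most $CL^2\cE/n$, which is $\lesssim n^{-2}$ by Proposition~\ref{prop:energy}.
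\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. Mixing times for the branch-rotation chain on cladograms (or the triangulation walk). Open problem, available on the author's web page.

\bibitem{AFF25} K.~Anand, W.~Feng, G.~Freifeld, H.~Guo, M.~Jerrum and J.~Wang. Rapid mixing of the flip chain over non-crossing spanning trees. In \emph{Symposium on Computational Geometry}, 2025.

\bibitem{Bis14} C.~J.~Bishop. True trees are dense. \emph{Invent. Math.}, 197:433--452, 2014.

\bibitem{EF23} D.~Eppstein and D.~Frishberg. Improved mixing for the convex polygon triangulation flip walk. In \emph{ICALP}, 2023.

\bibitem{Fed69} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{LZ04} S.~K.~Lando and A.~K.~Zvonkin. \emph{Graphs on Surfaces and Their Applications}. Springer, 2004.

\bibitem{LP17} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, Amer. Math. Soc., 2017.

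\bibitem{LR} P.~Lin and S.~Rohde. Conformal welding of dendrites. Preprint.

\bibitem{Loj65} S.~{\L}ojasiewicz. \emph{Ensembles semi-analytiques}. Lecture notes, IH\'ES, 1965.

\bibitem{Loo74} E.~Looijenga. The complement of the bifurcation variety of a simple singularity. \emph{Invent. Math.}, 23:105--116, 1974.

\bibitem{MRS99} M.~Molloy, B.~Reed and W.~Steiger. On the mixing rate of the triangulation walk. In \emph{Randomization Methods in Algorithm Design}, DIMACS Series 43, Amer. Math. Soc., 1999.

\bibitem{Pom75} Ch.~Pommerenke. \emph{Univalent Functions}. Vandenhoeck \& Ruprecht, 1975.

\end{thebibliography}
\end{document}
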